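\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\V}{\mathbb V}
\newcommand{\one}{\mathbf 1}
\newcommand{\norm}[1]{\lVert#1\rVert}
\numberwithin{equation}{section}

\title[Critical Lane--Emden systems on periodic graphs]{Critical Sobolev inequalities of arbitrary order and Lane--Emden systems on periodic graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper, we prove that the second-order Sobolev inequality on the lattice graph $\Z^d$, $d\ge3$, has an extremal function at the critical exponent, for every integrability exponent $1<r<d/2$. As a consequence, the discrete Lane--Emden system has a positive solution at every point of the critical hyperbola. This settles the endpoint case left open by Hua, Li and M\"unch for $\Z^d$ and for all Cayley graphs of virtually abelian groups. The result holds for every real order $0<s<d$ and on every $\Z^d$-periodic graph. The main step is a strict comparison between the discrete and the Euclidean best constants, obtained without a formula for either of them. We also show that positive solutions persist in a neighbourhood of the hyperbola, so that the discrete analogue of the Lane--Emden conjecture fails along the whole curve. Finally, we exclude positive solutions in a neighbourhood of the Serrin curve.
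\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $d\ge3$, $1<r<d/2$ and $r^{**}:=dr/(d-2r)$. By a theorem of Lieb \cite{Lieb}, the best constant in the second-order Sobolev inequality
\begin{equation}\label{eqsob}
S\norm{u}_{r^{**}}\le\norm{\Delta u}_r
\end{equation}
on $\R^d$ is attained by a positive function. Put $p:=1/(r-1)$ and $q:=r^{**}-1$. A suitable multiple $u$ of this function and $v:=(-\Delta u)^{1/p}$ solve the Lane--Emden system
\begin{equation}\label{eqle}
-\Delta u=v^p,\qquad -\Delta v=u^q,\qquad u,v>0.
\end{equation}
As $r$ varies, $(p,q)$ runs through the critical hyperbola $\frac1{p+1}+\frac1{q+1}=1-\frac2d$. Solutions on $\R^d$ also exist above this curve \cite{SZ}, and the Lane--Emden conjecture asserts that there are none below it. We refer to \cite{Mi,Sou} for classical partial results and to the recent preprint \cite{OA} for a proof in all dimensions.

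On graphs, the supercritical theory is well developed. Huang, Li and Yin \cite{HLY} found maximizers for the supercritical discrete Hardy--Littlewood--Sobolev inequality, and Hua and Li \cite{HL} treated the supercritical first-order Sobolev inequality on $\Z^d$. Hua, Li and M\"unch \cite{HLM} proved \eqref{eqsob} on Cayley graphs of polynomial growth. They obtained extremal functions when $r^{**}$ is replaced by any larger exponent, and hence solutions of \eqref{eqle} above the hyperbola. These arguments use the excess in the exponent to prevent a normalized extremizing sequence from tending to zero uniformly. The following question was therefore left open.
{\bf\begin{itemize}
\item[($Q_1$)] Is the best constant in \eqref{eqsob} attained on $\Z^d$? Does \eqref{eqle} have a solution on $\Z^d$ when $(p,q)$ lies on the critical hyperbola?
\end{itemize}}
He and Ji \cite{HJ} proved that the first-order $\ell^2$ Sobolev inequality on $\Z^d$ has an extremal function at the critical exponent. This answers ($Q_1$) at the single point $p=q=\frac{d+2}{d-2}$. They showed that the discrete constant is strictly better than the Euclidean one, and used this gap to exclude vanishing. We exclude vanishing by the same principle. Their proof of the gap compares explicit test functions with the explicit Euclidean constant. Apart from a few special exponents, no formula is known for the Euclidean constant in \eqref{eqsob} or for its extremal functions, so a different argument is needed. In Theorem \ref{th1} and Corollary \ref{cor}, we give a positive answer to ($Q_1$) on the whole hyperbola.

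The second question concerns the region below the hyperbola.
{\bf\begin{itemize}
\item[($Q_2$)] Does any part of the critical hyperbola separate existence from nonexistence for \eqref{eqle} on $\Z^d$?
\end{itemize}}
For the scalar equation $-\Delta u=u^p$ on $\Z^d$, Garay and Novoa \cite{GN} recently found positive solutions for an interval of exponents below the Sobolev exponent. They placed any possible threshold strictly between the Serrin and the Sobolev exponents. For the system of inequalities associated with \eqref{eqle}, Gu, Hao, Huang and Sun \cite{GHHS} gave a sharp nonexistence criterion on weighted graphs. Theorem \ref{th2} shows that the answer to ($Q_2$) is negative, and Theorem \ref{th3} gives nonexistence beyond the range in which the inequalities have no solution.

All three theorems are proved for powers of the Laplacian of arbitrary real order, on an arbitrary periodic graph.

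\subsection{The functional setting}

Throughout, $d\ge1$ and $\V$ is the vertex set of a \emph{$\Z^d$-periodic graph}. This is a connected, locally finite graph on which $\Z^d$ acts by automorphisms $x\mapsto x+k$, freely on $\V$ and with finitely many orbits. Examples are the lattice graph $\Z^d$, the hexagonal and diamond lattices, and every Cayley graph of a group containing $\Z^d$ as a subgroup of finite index. We fix a set $F$ of representatives of the orbits and put $N:=\#F$. The spaces $\ell^r(\V)$ are taken with respect to the counting measure, and
\[
\Delta u(x):=\sum_{y\sim x}\bigl(u(y)-u(x)\bigr).
\]
The symbol $\norm{\cdot}_r$ stands for the norm of $\ell^r(\V)$ or of $L^r(\R^d)$, according to the context.

We use the standard realization of Kotani and Sunada \cite{KS}, whose construction is recalled in Section \ref{sec2}. It is a map $x\mapsto z_x\in\R^d$ such that $z_{x+k}=z_x+Ak$ for an invertible matrix $A$ and, with $z_{xy}:=z_y-z_x$,
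\begin{equation}\label{eqreal}
\sum_{y\sim x}z_{xy}=0\quad(x\in\V),\qquad
\frac1{2N}\sum_{x\in F}\sum_{y\sim x}(\xi\cdot z_{xy})^2=|\xi|^2\quad(\xi\in\R^d).
\end{equation}
The volume per vertex is $\kappa:=|\det A|/N$. On the lattice graph $\Z^d$ one has $z_x=x$ and $\kappa=1$.

Fix $0<s<d$, and let $H_t(x,y)>0$ be the kernel of $e^{t\Delta}$. The operator $G_s:=(-\Delta)^{-s/2}$ has the symmetric, translation invariant kernel
\[
G_s(x,y)=\frac1{\Gamma(s/2)}\int_0^\infty t^{s/2-1}H_t(x,y)\,dt.
\]
Its Euclidean counterpart is the Riesz kernel $I_s(w)=c_{d,s}|w|^{s-d}$, with Fourier transform $|\xi|^{-s}$. For $p,q>0$ with $pq>1$, the Lane--Emden system of order $s$ is
\begin{equation}\label{eqsys}
u=G_s(v^p),\qquad v=G_s(u^q),\qquad 0<u,v<\infty\quad\text{on }\V.
\end{equation}
For $s=2$ it is equivalent to \eqref{eqle}, see Lemma \ref{lemequiv}. A solution has \emph{finite energy} if $u\in\ell^{q+1}(\V)$ and $v\in\ell^{p+1}(\V)$. We call $(p,q)$ \emph{critical} if
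\begin{equation}\label{eqcrit}
\frac1{p+1}+\frac1{q+1}=1-\frac sd,
\end{equation}
and \emph{supercritical} if the left-hand side is smaller. In both cases $pq>1$. Finally, set
\[
a:=\frac{p+1}p,\qquad b:=\frac{q+1}q,\qquad Q_{p,q}(f):=\frac{\norm{G_sf}_{q+1}}{\norm f_a},
\]
and
\[
K_\V:=\sup_{0\ne f\in\ell^a(\V)}Q_{p,q}(f),\qquad
K_{\R^d}:=\sup_{0\ne f\in L^a(\R^d)}\frac{\norm{I_s*f}_{q+1}}{\norm f_a}.
\]
Thus $K_\V$ is the best constant in the Sobolev inequality $\norm u_{q+1}\le K\norm{(-\Delta)^{s/2}u}_a$. For critical pairs, $K_{\R^d}$ is the sharp Hardy--Littlewood--Sobolev constant, and
\begin{equation}\label{eqexp}
\frac1a-\frac1{q+1}=\frac sd,\qquad \frac1a+\frac1b=1+\frac sd.
\end{equation}

\subsection{Main results}

\subsubsection{Best constants on the critical hyperbola}

\begin{theorem}\label{th1}
Let $0<s<d$ and let $(p,q)$ be critical. Then
\begin{equation}\label{eqgap}
\kappa^{s/d}K_{\R^d}<K_\V<\infty.
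\end{equation}
Every normalized maximizing sequence for $K_\V$ has, after translations, a subsequence that converges in $\ell^a(\V)$. The constant $K_\V$ is attained by a positive function, and \eqref{eqsys} has a solution of finite energy.
\end{theorem}

To prove \eqref{eqgap}, we restrict a Euclidean extremal pair $(f,g)$ to a copy of the graph with small mesh size $h$. The norms of $f$ and $g$ are reproduced up to $O(h^3)$, while their interaction changes at order $h^2$. The coefficient of $h^2$ turns out to be a positive multiple of
\[
\int_{\R^d}\nabla I_s\cdot\nabla(f*g)\,dw.
\]
This integral is positive because $I_s$ and $f*g$ are both radially decreasing. Only qualitative properties of $f$ and $g$ enter the argument.

Let $D^{2,r}(\V)$ be the completion of the finitely supported functions in the norm $\norm{\Delta u}_r$. The case $s=2$ of Theorem \ref{th1} answers ($Q_1$).

\begin{corollary}\label{cor}
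Let $d\ge3$ and $1<r<d/2$. The best constant in \eqref{eqsob} on $\V$ is attained by a positive function $u\in D^{2,r}(\V)$ which solves
\[
\Delta\bigl(|\Delta u|^{r-2}\Delta u\bigr)=u^{r^{**}-1}\quad\text{in }\V.
\]
The system \eqref{eqle} has a solution of finite energy on $\V$ at every point of the critical hyperbola.
\end{corollary}

\subsubsection{Existence and nonexistence below the hyperbola}

\begin{theorem}\label{th2}
Let $0<s<d$. There is an open set $\mathcal U\subset(0,\infty)^2$, containing all critical and supercritical pairs, such that \eqref{eqsys} has a solution of finite energy for every $(p,q)\in\mathcal U$.
\end{theorem}

Below the hyperbola $K_\V=\infty$, so these solutions are not maximizers of $Q_{p,q}$. We maximize $Q_{p,q}$ over a compact set of decaying functions instead, and show that the constraint is inactive. No uniqueness or nondegeneracy of the critical maximizers is required.

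For the last result, define the scaling exponents
\[
\alpha:=\frac{s(p+1)}{pq-1},\qquad \beta:=\frac{s(q+1)}{pq-1},
\]
which satisfy $p\beta=\alpha+s$ and $q\alpha=\beta+s$. The critical hyperbola is the curve $\alpha+\beta=d-s$. The Serrin curve $\max\{\alpha,\beta\}=d-s$ is the classical threshold for supersolutions, see \cite{Mi}.

\begin{theorem}\label{th3}
Let $0<s<d$ and let $\mathcal C$ be a compact subset of $\{(p,q)\in(0,\infty)^2:pq>1\}$. There is $\eta_0>0$ such that \eqref{eqsys} has no solution when $(p,q)\in\mathcal C$ and $\max\{\alpha,\beta\}>d-s-\eta_0$.
\end{theorem}

Hence the boundary of the existence region in $\{pq>1\}$ lies strictly between the two classical curves. Theorems \ref{th2} and \ref{th3} extend the scalar picture of \cite{GN} to systems, to all orders and to all periodic graphs.

\subsection{Organization of the paper}
Section \ref{sec2} relates the operator $G_s$ to the Riesz potential on $\R^d$. Theorem \ref{th1} and Corollary \ref{cor} are proved in Section \ref{sec3}, Theorem \ref{th2} in Section \ref{sec4}, and Theorem \ref{th3} in Section \ref{sec5}. Section \ref{sec6} lists some problems that we do not resolve. The letters $c$ and $C$ denote positive constants, and $\widehat\Phi(\xi):=\int\Phi(w)e^{-i\xi\cdot w}\,dw$.

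\section{Connections between periodic graphs and Euclidean space}\label{sec2}

Let $\mathcal P$ be the $N$-dimensional space of periodic complex functions on $\V$, with the inner product $\langle\phi,\psi\rangle:=\frac1N\sum_{x\in F}\phi(x)\overline{\psi(x)}$. The operator $\Delta$ is symmetric on $\mathcal P$, and its kernel consists of the constants.

We first construct the realization. Put $\varphi(x+k):=k$ for $x\in F$ and $k\in\Z^d$. Then $\Delta\varphi$ is periodic. Its sum over $F$ vanishes, since reversing an edge changes the sign of the increment of $\varphi$. Hence $\Delta(\varphi+\psi)=0$ for some periodic $\psi:\V\to\R^d$. For the map $\varphi+\psi$, the quadratic form in \eqref{eqreal} is positive definite, because the graph is connected. A linear change of coordinates turns it into $|\xi|^2$.

For $\xi\in\R^d$, define a Hermitian operator on $\mathcal P$ by
\[
L(\xi)\phi(x):=\sum_{y\sim x}\bigl(\phi(x)-e^{i\xi\cdot z_{xy}}\phi(y)\bigr).
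\]
Since $-\Delta(e^{i\xi\cdot z}\phi)=e^{i\xi\cdot z}L(\xi)\phi$, we have
\begin{equation}\label{eqbloch}
\sum_{y\in\V}H_t(x,y)e^{i\xi\cdot z_{xy}}\phi(y)=\bigl(e^{-tL(\xi)}\phi\bigr)(x).
\end{equation}
Moreover,
\[
\langle L(\xi)\phi,\phi\rangle=\frac1{2N}\sum_{x\in F}\sum_{y\sim x}\bigl|\phi(x)-e^{i\xi\cdot z_{xy}}\phi(y)\bigr|^2.
\]
So $L(\xi)\ge0$, and $L(\xi)$ is singular exactly on the dual lattice $\Lambda:=\{\theta:\theta\cdot A\Z^d\subset2\pi\Z\}$. For $\theta\in\Lambda$, the operators $L(\xi+\theta)$ and $L(\xi)$ are conjugate under multiplication by $e^{i\theta\cdot z}$.

The sign in the next lemma is the source of \eqref{eqgap}. For periodic differential operators, the corresponding fact is proved in \cite{COV}.

\begin{lemma}\label{lemband}
There is $\delta>0$ such that, for $|\xi|<2\delta$, the lowest eigenvalue $\lambda(\xi)$ of $L(\xi)$ is simple and uniformly separated from the others. This eigenvalue and its spectral projection $P(\xi)$ are real analytic, and
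\[
P(\xi)=P(0)+O(|\xi|^2),\qquad \lambda(\xi)=|\xi|^2-\Theta(\xi)+O(|\xi|^5),
\]
where $\Theta$ is a quartic form with $\Theta(\xi)>0$ for $\xi\neq0$.
\end{lemma}

\begin{proof}
The kernel of $L(0)$ is spanned by $\one$, so simplicity and analyticity follow from perturbation theory. The first identity in \eqref{eqreal} gives $L(\xi)\one=O(|\xi|^2)$. By the spectral gap,
\begin{equation}\label{eqproj}
\norm{\one-P(\xi)\one}=O(|\xi|^2).
\end{equation}
As $P(\xi)$ has rank one, this proves the first expansion. By the second identity in \eqref{eqreal},
\[
\langle L(\xi)\one,\one\rangle=\frac1N\sum_{x\in F}\sum_{y\sim x}\bigl(1-\cos(\xi\cdot z_{xy})\bigr)
=|\xi|^2-\frac1{24N}\sum_{x\in F}\sum_{y\sim x}(\xi\cdot z_{xy})^4+O(|\xi|^6).
\]
The variational principle and \eqref{eqproj} yield $\lambda(\xi)\le\langle L(\xi)\one,\one\rangle\le\lambda(\xi)+C|\xi|^4$. Thus $\lambda$ has the stated expansion, and $\Theta(\xi)\ge\frac1{24N}\sum_{x\in F}\sum_{y\sim x}(\xi\cdot z_{xy})^4>0$ for $\xi\ne0$.
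\end{proof}

It follows that
\begin{equation}\label{eqinv}
\norm{L(\xi)^{-s/2}}\le C\operatorname{dist}(\xi,\Lambda)^{-s},
\end{equation}
and the right-hand side is locally integrable because $s<d$. By Lemma \ref{lemband} and \eqref{eqproj}, the positive function $m(\xi):=\langle L(\xi)^{-s/2}\one,\one\rangle$ satisfies
\begin{equation}\label{eqm}
m(\xi)=|\xi|^{-s}+\frac s2\,\Theta(\xi)|\xi|^{-s-2}+O(|\xi|^{3-s}),\qquad 0<|\xi|<\delta.
\end{equation}

We next estimate the kernel. For the lattice graph $\Z^d$, expansions of this kind can be found in \cite{HKP}. Put $\rho(x,y):=1+|z_{xy}|$.

\begin{lemma}\label{lemker}
For $|z_{xy}|\ge1$,
\begin{equation}\label{eqker}
G_s(x,y)=\kappa I_s(z_{xy})+O(|z_{xy}|^{s-d-2}).
\end{equation}
Moreover, $c\rho(x,y)^{s-d}\le G_s(x,y)\le C\rho(x,y)^{s-d}$ for all $x,y\in\V$.
\end{lemma}

\begin{proof}
For an operator $B$ on $\mathcal P$, write $B[x,y]:=(B\one_{y+\Z^d})(x)$. This depends only on the orbits of $x$ and $y$. With $\phi=\one_{y+\Z^d}$, the left-hand side of \eqref{eqbloch} is a Fourier series. Inverting it and integrating in $t$, which \eqref{eqinv} allows, we get
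\[
G_s(x,y)=\frac{N\kappa}{(2\pi)^d}\int_{\R^d/\Lambda}e^{-i\xi\cdot z_{xy}}L(\xi)^{-s/2}[x,y]\,d\xi.
\]
The integrand is $\Lambda$-periodic and smooth away from $\Lambda$. Since $P(0)[x,y]=1/N$, Lemma \ref{lemband} gives, for $|\xi|<2\delta$,
\[
L(\xi)^{-s/2}[x,y]=\tfrac1N|\xi|^{-s}+r_1(\xi)+r_2(\xi).
\]
Here $r_2:=\bigl(L^{-s/2}(1-P)\bigr)[x,y]$ is smooth, and $r_1:=\lambda^{-s/2}P[x,y]-\frac1N|\xi|^{-s}$ satisfies
\[
|\partial^\gamma r_1(\xi)|\le C_\gamma|\xi|^{2-s-|\gamma|}\quad\text{for every }\gamma.
\]

Let $\eta$ be a smooth cutoff with small support, equal to $1$ near the origin. After removing the part $\eta(\frac1N|\xi|^{-s}+r_1)$, we are left with Fourier coefficients of finitely many smooth periodic functions. These decay faster than any power of $|z_{xy}|$. The term $\frac1N\eta|\xi|^{-s}$ contributes $\kappa I_s(z_{xy})$, up to a rapidly decaying error. Finally, split $\eta r_1$ smoothly into pieces supported where $|\xi|\approx2^{-j}$, $j\ge0$. Integration by parts bounds their total contribution by
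\[
C\sum_{j\ge0}2^{-j(d+2-s)}\bigl(1+2^{-j}|z_{xy}|\bigr)^{-d-3}\le C|z_{xy}|^{s-d-2}.
\]
This proves \eqref{eqker}. The two-sided bound follows, since $G_s$ is positive and, up to translations, only finitely many pairs $(x,y)$ have $|z_{xy}|$ below a given bound.
\end{proof}

The next two lemmas deal with restriction from $\R^d$ to $\V$ and with extension from $\V$ to $\R^d$.

\begin{lemma}\label{lemrestr}
Let $\Phi\in C^\infty(\R^d)$ be integrable together with all its derivatives. Then, uniformly in $w\in\R^d$,
\[
\kappa h^d\sum_{y\in\V}\Phi(w+hz_y)=\int_{\R^d}\Phi+O(h^3)\quad\text{as }h\to0^+.
\]
\end{lemma}

\begin{proof}
The periodization of $\Phi$ converges locally uniformly, by the Sobolev embedding on unit cubes, and $|\widehat\Phi(\xi)|\le C|\xi|^{-d-3}$. For $y\in F$, the Poisson summation formula gives
\[
N\kappa h^d\sum_{k\in\Z^d}\Phi(w+hz_{y+k})=\sum_{\theta\in\Lambda}\widehat\Phi(\theta/h)e^{i\theta\cdot(w/h+z_y)}=\widehat\Phi(0)+O(h^{d+3}).
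\]
It remains to average over $y\in F$.
\end{proof}

\begin{lemma}\label{lemext}
Let $(p,q)$ be critical. For every $\varepsilon>0$ there is $C_\varepsilon>0$ such that
\[
\norm{G_sf}_{q+1}\le\bigl(\kappa^{s/d}K_{\R^d}+\varepsilon\bigr)\norm f_a+C_\varepsilon\norm f_\infty,\qquad f\in\ell^a(\V).
\]
In particular, $K_\V<\infty$.
\end{lemma}

\begin{proof}
We may assume $f\ge0$. Divide $D:=A[0,1)^d$ into sets $D_x$, $x\in F$, of volume $\kappa$, and put $D_{x+k}:=D_x+Ak$. The extension $\tilde f:=\sum_xf(x)\one_{D_x}$ satisfies $\norm{\tilde f}_a=\kappa^{1/a}\norm f_a$. By \eqref{eqker}, there is $R$ such that
\[
G_s(x,y)\le(1+\varepsilon)\kappa^{-1}\int_{D_x}\int_{D_y}I_s(w-w')\,dw\,dw'\quad\text{if }|z_{xy}|>R.
\]
Hence, for $0\le g\in\ell^b(\V)$, the Euclidean inequality and \eqref{eqexp} give
\[
\sum_{|z_{xy}|>R}g(x)G_s(x,y)f(y)\le(1+\varepsilon)\kappa^{-1}K_{\R^d}\norm{\tilde f}_a\norm{\tilde g}_b=(1+\varepsilon)\kappa^{s/d}K_{\R^d}\norm f_a\norm g_b.
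\]
The remaining part of the kernel is bounded and has finite range, so it defines a bounded operator on $\ell^{q+1}(\V)$. Since $a<q+1$, we have
\[
\norm f_{q+1}\le\norm f_a^{a/(q+1)}\norm f_\infty^{1-a/(q+1)}.
\]
The claim follows from Young's inequality, after renaming $\varepsilon$.
\end{proof}

\begin{lemma}\label{lemequiv}
Let $d\ge3$, $s=2$ and $pq>1$. Then \eqref{eqle} and \eqref{eqsys} have the same solutions on $\V$.
\end{lemma}

\begin{proof}
Integrating the heat equation in time gives $-\Delta G_2(\cdot,y)=\one_{\{y\}}$. Thus \eqref{eqsys} implies \eqref{eqle}.

Conversely, let $(u,v)$ solve \eqref{eqle}. Since the degrees are bounded, $v^p\le Cu$ and $u^q\le Cv$, so $u$ and $v$ are bounded. From $\partial_te^{t\Delta}u=-e^{t\Delta}(v^p)$ we see that $e^{t\Delta}u$ decreases to $u_\infty:=u-G_2(v^p)\ge0$. In the same way, $G_2(u^q)\le v$. Suppose that $u_\infty(x)>0$ for some $x$. Then $e^{t\Delta}(u^q)(x)$ is bounded below by a positive constant. This follows from Jensen's inequality if $q\ge1$, and from $u^q\ge\norm u_\infty^{q-1}u$ if $q<1$. Hence $G_2(u^q)(x)=\infty$, a contradiction. So $u=G_2(v^p)$, and by symmetry $v=G_2(u^q)$.
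\end{proof}

\section{Proofs of Theorem \ref{th1} and Corollary \ref{cor}}\label{sec3}

For $f\ge0$, define
\[
T_{p,q}f:=\bigl(G_s\bigl((G_sf)^q\bigr)\bigr)^p.
\]
We omit the indices of $T$ and $Q$ when they are fixed. The following monotonicity is the one underlying the power method for $\ell^p$ norms \cite{Boyd}.

\begin{lemma}\label{lempower}
Let $pq>1$ and $0\le f\not\equiv0$. Assume that $f,Tf\in\ell^a(\V)$ and $G_sf,G_sTf\in\ell^{q+1}(\V)$. Then $Q(f)\le Q(Tf)$. If equality holds, then $f$ is a positive multiple of $Tf$, and \eqref{eqsys} has a solution of finite energy.
\end{lemma}

\begin{proof}
Put $u:=G_sf$, $g:=u^q$ and $v:=G_sg$, so that $Tf=v^p$. By the symmetry of $G_s$ and H\"older's inequality,
\begin{align*}
\norm g_b\norm u_{q+1}&=\sum gu=\sum vf\le\norm v_{p+1}\norm f_a,\\
\norm v_{p+1}\norm{Tf}_a&=\sum v\,Tf=\sum g\,G_sTf\le\norm g_b\norm{G_sTf}_{q+1}.
\end{align*}
Therefore
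\begin{equation}\label{eqchain}
Q(f)\le\frac{\norm v_{p+1}}{\norm g_b}\le Q(Tf).
\end{equation}
Equality in the first step forces $f=c\,Tf$ for some $c>0$. As $T$ is homogeneous of degree $pq$, the function $f_1:=c^{1/(pq-1)}f$ satisfies $Tf_1=f_1$. Then $(G_sf_1,f_1^{1/p})$ solves \eqref{eqsys} and has finite energy.
\end{proof}

We begin by deriving the compactness from \eqref{eqgap}, and postpone the proof of \eqref{eqgap} itself. Call $f\in\ell^a(\V)$ \emph{centred} if $|f|$ attains its maximum in $F$. Every $f\in\ell^a(\V)$ has a centred translate.

\begin{lemma}\label{lemcompact}
Let $(p,q)$ be supercritical, or critical with $K_\V>\kappa^{s/d}K_{\R^d}$. Then $K_\V<\infty$, and every centred sequence with $\norm{f_n}_a=1$ and $Q(f_n)\to K_\V$ has a subsequence converging in $\ell^a(\V)$. Every maximizer $f\ge0$ with $\norm f_a=1$ satisfies
\begin{equation}\label{eqel}
f=K_\V^{-p(q+1)}\,Tf>0,
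\end{equation}
and \eqref{eqsys} has a solution of finite energy.
\end{lemma}

\begin{proof}
In the critical case, apply Lemma \ref{lemext} with $\varepsilon<K_\V-\kappa^{s/d}K_{\R^d}$. It gives $\liminf_n\norm{f_n}_\infty>0$. In the supercritical case, choose $\tilde p<p$ such that $(\tilde p,q)$ is critical, and put $\tilde a:=1+1/\tilde p>a$. Then
\[
\norm{G_sf}_{q+1}\le C\norm f_{\tilde a}\le C\norm f_a^{a/\tilde a}\norm f_\infty^{1-a/\tilde a}.
\]
Hence $K_\V<\infty$, and again $\liminf_n\norm{f_n}_\infty>0$.

Along a subsequence, $f_n\to f$ pointwise and weakly in $\ell^a(\V)$. We have $f\not\equiv0$, because the $f_n$ are centred and $F$ is finite. Since $(p+1)(d-s)>d$, Lemma \ref{lemker} gives $G_s(x,\cdot)\in\ell^{p+1}(\V)$, so $G_sf_n\to G_sf$ pointwise. We now argue as in \cite{Lieb}. Put $t:=\norm f_a^a\in(0,1]$ and $\vartheta:=(q+1)/a>1$. Two applications of the Br\'ezis--Lieb lemma \cite{BL} give $\norm{f_n-f}_a^a\to1-t$ and
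\[
K_\V^{q+1}=\norm{G_sf}_{q+1}^{q+1}+\lim_n\norm{G_s(f_n-f)}_{q+1}^{q+1}\le K_\V^{q+1}\bigl(t^\vartheta+(1-t)^\vartheta\bigr).
\]
Thus $t=1$ and $f_n\to f$ in $\ell^a(\V)$.

Since $Q(|f|)\ge Q(f)$, nonnegative maximizers exist. Let $f\ge0$ be a normalized one. By duality, $G_s$ maps $\ell^b(\V)$ into $\ell^{p+1}(\V)$, so Lemma \ref{lempower} applies, and equality holds throughout \eqref{eqchain}. In particular $\norm v_{p+1}=K_\V^{q+1}$ and $\norm{Tf}_a=K_\V^{p(q+1)}$. This gives \eqref{eqel} and the last assertion.
\end{proof}

We turn to \eqref{eqgap}. Let $(p,q)$ be critical. We use two Euclidean results.
\begin{itemize}
\item By Lieb \cite{Lieb}, $K_{\R^d}$ is attained by a nonnegative function. Its Euler--Lagrange equation yields positive functions $U\in L^{q+1}(\R^d)$ and $W\in L^{p+1}(\R^d)$ with $U=I_s*W^p$ and $W=I_s*U^q$, such that $W^p$ attains $K_{\R^d}$.
\item By Hang \cite{Hang}, any such solution is smooth, and $U$ and $W$ are radially symmetric and strictly decreasing about a common point.
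\end{itemize}
We take this point to be the origin and set
\[
f:=W^p,\qquad g:=U^q,\qquad \Psi(w):=\int_{\R^d}g(\zeta)f(\zeta+w)\,d\zeta=(f*g)(w).
\]
The function $\Psi$ is finite, because $f\in L^a\cap L^\infty\subset L^{q+1}$ and $g\in L^b$. As a convolution of radial decreasing functions, it is radial and nonincreasing. Moreover,
\begin{equation}\label{eqpsi}
\int_{\R^d}I_s\Psi=\int_{\R^d}gU=K_{\R^d}\norm f_a\norm g_b.
\end{equation}

\begin{lemma}\label{lemreg}
Let $\phi$ be $\Psi$, or a positive power of $U$ or of $W$. Then $\phi$ is smooth and $|\partial^\gamma\phi|\le C_\gamma\phi$ on $\R^d$ for every $\gamma$.
\end{lemma}

\begin{proof}
Say that a positive function $\phi$ has property $(R_\sigma)$ if $\norm\phi_{C^\sigma(B(w,1))}\le C\phi(w)$ for all $w\in\R^d$. Such a function has comparable values at points a bounded distance apart, so the property passes to its positive powers.

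We first verify $(R_0)$ for $U$; the proof for $W$ is identical. The elementary bound
\[
\int_{B(w,3)}I_s(w''-\zeta)\,dw''\le CI_s(w-\zeta)
\]
gives $\int_{B(w,3)}U\le CU(w)$. Let $|w'-w|<1$. If $|w'|\ge2$, the unit ball centred at $w'-w'/|w'|$ lies in $B(w,3)$, and $U\ge U(w')$ on it. Hence $U(w')\le CU(w)$. If $|w'|<2$, the same inequality holds because $U$ is positive and continuous.

Fix an irrational $\varepsilon\in(0,\min\{s,1\})$. Write $I_s=J_1+J_2$, where $J_1$ is $I_s$ times a smooth cutoff supported in the unit ball and equal to $1$ near the origin. Then $J_2$ is smooth and $|\partial^\gamma J_2|\le C_\gamma I_s$. Suppose that $W$, and hence $f$, has property $(R_\sigma)$ with $\sigma\in\{0,\varepsilon,2\varepsilon,\dots\}$. The local smoothing of Riesz potentials in H\"older spaces gives
\[
\norm{J_1*f}_{C^{\sigma+\varepsilon}(B(w,1))}\le C\norm f_{C^\sigma(B(w,3))}\le Cf(w)\le C\int_{B(w,1)}f\le CU(w).
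\]
Also $|\partial^\gamma(J_2*f)|\le C_\gamma U$. Thus $U$ has property $(R_{\sigma+\varepsilon})$. The same holds with $U$ and $W$ interchanged, and induction proves the claim for their powers. The claim for $\Psi$ follows by differentiating $f$ under the integral sign.
\end{proof}

For $h>0$ and a function $\Phi$ on $\R^d$, define
\[
\nu_h(\Phi):=\frac{h^s}N\sum_{x\in F}\sum_{y\in\V}G_s(x,y)\Phi(hz_{xy}),\qquad
E_h(\Phi):=\frac1{h^2}\Bigl(\nu_h(\Phi)-\int_{\R^d}I_s\Phi\Bigr).
\]

\begin{lemma}\label{lemgain}
One has $\liminf_{h\to0^+}E_h(\Psi)>0$.
\end{lemma}

\begin{proof}
Let $\chi$ be smooth, radial and nonincreasing, with $\chi=1$ on $B(0,1)$ and $\chi=0$ outside $B(0,2)$. For $R\ge1$, write $\Psi=\Psi_R+\Psi^R$ with $\Psi_R:=\chi(\cdot/R)\Psi$.

\emph{Step 1: the compactly supported part.} Insert the Fourier inversion formula for $\Psi_R$ into $\nu_h$, use \eqref{eqbloch} with $\phi=\one$, and integrate in $t$. Fubini's theorem applies by \eqref{eqinv}, and we obtain
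\[
E_h(\Psi_R)=\frac1{(2\pi)^d}\int_{\R^d}\widehat{\Psi_R}(\xi)\,\frac{h^sm(h\xi)-|\xi|^{-s}}{h^2}\,d\xi.
\]
The region $|h\xi|\ge\delta$ contributes $o(1)$, since $\widehat{\Psi_R}$ decays rapidly and $m$ is uniformly locally integrable. For $|h\xi|<\delta$, by \eqref{eqm}, the fraction is bounded by $C|\xi|^{2-s}$ and converges to $\frac s2\Theta(\xi)|\xi|^{-s-2}$.

Let $\Theta_0>0$ be the mean of $\Theta$ over the unit sphere. As $\widehat{\Psi_R}$ is radial, dominated convergence gives
\[
\lim_{h\to0^+}E_h(\Psi_R)=\frac{s\Theta_0}{2(2\pi)^d}\int_{\R^d}\widehat{\Psi_R}(\xi)|\xi|^{2-s}\,d\xi
=\frac{s\Theta_0}2\int_{\R^d}I_s\,(-\Delta_{\R^d}\Psi_R)
=\frac{s\Theta_0}2\int_{\R^d}\nabla I_s\cdot\nabla\Psi_R.
\]
In the last step, the boundary term on $\{|w|=\varepsilon\}$ is $O(\varepsilon^s)$, because $\nabla\Psi_R(0)=0$.

Both $I_s$ and $\Psi_R$ are radial and nonincreasing, so the last integrand equals $|\nabla I_s||\nabla\Psi_R|$. By \eqref{eqpsi}, the positive function $\Psi$ is not constant. Fix $R_0\ge1$ such that it is not constant on $B(0,R_0)$. Then, for all $R\ge R_0$,
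\begin{equation}\label{eqstep1}
\lim_{h\to0^+}E_h(\Psi_R)\ge c_0:=\frac{s\Theta_0}2\int_{B(0,R_0)}|\nabla I_s||\nabla\Psi|>0.
\end{equation}

\emph{Step 2: the tail.} Let $h\le1$ and let $w=hz_{xy}$ lie in the support of $\Psi^R$. Then $|z_{xy}|\ge1$, and \eqref{eqker} becomes
\[
h^sG_s(x,y)=\kappa h^dI_s(w)+O\bigl(h^{d+2}|w|^{s-d-2}\bigr),
\]
with a constant independent of $R$. By Lemma \ref{lemreg} and \eqref{eqpsi}, the functions $I_s\Psi^R$ and $|w|^{s-d-2}\Psi^R$ are integrable together with all their derivatives. Applying Lemma \ref{lemrestr} to both, for fixed $R$, we find
\begin{equation}\label{eqstep2}
\limsup_{h\to0^+}|E_h(\Psi^R)|\le C\int_{|w|\ge R}|w|^{s-d-2}\Psi(w)\,dw\le CR^{-2}.
\end{equation}
The lemma follows from \eqref{eqstep1} and \eqref{eqstep2} once $R$ is so large that $CR^{-2}<c_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
By Lemmas \ref{lemext} and \ref{lemcompact}, only the first inequality in \eqref{eqgap} remains to be shown. We average over the translates of the mesh, a device used for finite difference eigenvalues by Weinberger \cite{We}. For $\tau\in D=A[0,1)^d$, define on $\V$
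\[
f_{h,\tau}(x):=f\bigl(h(z_x+\tau)\bigr),\qquad g_{h,\tau}(x):=g\bigl(h(z_x+\tau)\bigr).
\]
By Lemma \ref{lemreg}, we may apply Lemma \ref{lemrestr} to $f^a$ and $g^b$. Together with \eqref{eqexp}, this gives, uniformly in $\tau$,
\begin{equation}\label{equpper}
\sum_{x,y\in\V}g_{h,\tau}(x)G_s(x,y)f_{h,\tau}(y)\le K_\V(\kappa h^d)^{-1-s/d}\bigl(\norm f_a\norm g_b+O(h^3)\bigr).
\end{equation}
The translates of $D$ tile $\R^d$, the volume of $D$ is $N\kappa$, and $G_s$ is translation invariant. Hence the mean over $\tau\in D$ of the left-hand side of \eqref{equpper} equals
\[
\frac1{N\kappa}\sum_{x\in F}\sum_{y\in\V}G_s(x,y)\int_{\R^d}g(h\zeta)f(h\zeta+hz_{xy})\,d\zeta=\kappa^{-1}h^{-d-s}\nu_h(\Psi).
\]
By Lemma \ref{lemgain} and \eqref{eqpsi}, there is $c>0$ such that, for all small $h$,
\[
K_\V\ge\kappa^{s/d}\,\frac{K_{\R^d}\norm f_a\norm g_b+ch^2}{\norm f_a\norm g_b+O(h^3)}>\kappa^{s/d}K_{\R^d}.\qedhere
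\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
For finitely supported $u$ we have $u=G_2(-\Delta u)$. The Laplacians of such functions are dense in $\ell^r(\V)$. Indeed, an element of the dual space that annihilates them is harmonic and vanishes at infinity, so it is zero by the maximum principle. Hence $G_2$ is an isometry from $\ell^r(\V)$ onto $D^{2,r}(\V)$.

The pair $p=1/(r-1)$, $q=r^{**}-1$ is critical for $s=2$, with $a=r$. So the best constant in \eqref{eqsob} is $K_\V^{-1}$, and it is attained by Theorem \ref{th1}. By Lemmas \ref{lempower} and \ref{lemequiv}, a multiple $u$ of a positive extremal function solves \eqref{eqle} together with $v=(-\Delta u)^{r-1}$. Eliminating $v$ gives the fourth-order equation. Every point of the hyperbola arises from some $r\in(1,d/2)$.
\end{proof}

\section{Proof of Theorem \ref{th2}}\label{sec4}

Supercritical pairs are covered by Lemma \ref{lemcompact}. It therefore suffices to find solutions for all pairs near a fixed critical pair $(p_0,q_0)$. Let $a_0$, $b_0$, $Q_0$, $T_0$ and $K_0$ be the corresponding objects on $\V$. Define
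\[
\mathcal M:=\{f\ge0:\ f\text{ is centred},\ \norm f_{a_0}=1,\ Q_0(f)=K_0\}.
\]
By Theorem \ref{th1} and Lemma \ref{lemcompact}, this is a nonempty compact subset of $\ell^{a_0}(\V)$.

For $j\ge0$, let $\norm\cdot_{r,j}$ be the $\ell^r$ norm on the shell
\[
\Sigma_j:=\{x\in\V:2^j\le1+|z_x|<2^{j+1}\}.
\]
Since $\#\Sigma_j\le C2^{jd}$, for $r,r'\ge1$ we have
\begin{equation}\label{eqchange}
\norm f_{r',j}\le C2^{jd|1/r-1/r'|}\norm f_{r,j}.
\end{equation}

\begin{lemma}\label{lemshell}
Let $\delta_0:=d/\max\{p_0+1,q_0+1\}$. Then
\[
\norm{G_sf}_{q_0+1,j}\le C\sum_{l\ge0}2^{-\delta_0|j-l|}\norm f_{a_0,l},\qquad
\norm{G_sg}_{p_0+1,j}\le C\sum_{l\ge0}2^{-\delta_0|j-l|}\norm g_{b_0,l}.
\]
\end{lemma}

\begin{proof}
By symmetry and the triangle inequality, it is enough to prove the first bound for $f$ supported in one shell $\Sigma_l$. For $|j-l|\le1$ it follows from $K_0<\infty$. Otherwise, Lemma \ref{lemker} and H\"older's inequality give
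\[
\norm{G_sf}_{q_0+1,j}\le C2^{(s-d)\max\{j,l\}}\,2^{\frac{jd}{q_0+1}}\,2^{\frac{ld}{p_0+1}}\norm f_{a_0,l}.
\]
By \eqref{eqcrit}, the product of the three powers of $2$ is at most $2^{-\delta_0|j-l|}$.
\end{proof}

Fix $\sigma>0$ with $\sigma\max\{1,q_0\}<\delta_0$. Let $Y$ be the space of functions on $\V$ with
\[
\norm f_Y:=\sup_{j\ge0}2^{\sigma j}\norm f_{a_0,j}<\infty.
\]
It embeds continuously in $\ell^{a_0}(\V)$, and each translation is a bounded operator on it.

\begin{lemma}\label{lemdecay}
The set $\mathcal M$ is bounded in $Y$.
\end{lemma}

\begin{proof}
We use slowly varying envelopes, as in \cite{Tao}. For $f\in\mathcal M$, put
\[
\phi_j:=\norm f_{a_0,j}\le1,\qquad \phi_j^*:=\sup_{l\ge0}2^{-\sigma|j-l|}\phi_l.
\]
Then $\phi_l\le\phi_l^*\le2^{\sigma|j-l|}\phi_j^*$. Let $u:=G_sf$ and $v:=G_s(u^{q_0})$. By Lemma \ref{lemshell} and the choice of $\sigma$,
\[
\norm u_{q_0+1,j}\le C\phi_j^*,\qquad \norm v_{p_0+1,j}\le C(\phi_j^*)^{q_0}.
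\]
Hence \eqref{eqel} gives $\phi_j\le C(\phi_j^*)^{p_0q_0}$, with $C$ independent of $f$.

By compactness, $\phi_j^*\to0$ as $j\to\infty$, uniformly on $\mathcal M$. Since $p_0q_0>1$, there is $j_0$, independent of $f$, such that $\phi_l\le\frac12\phi_l^*$ for all $l\ge j_0$. For $j\ge j_0$, split the supremum defining $\phi_j^*$ at $l=j_0$. This gives
\[
\phi_j^*\le\max\bigl\{2^{-\sigma(j-j_0)},\tfrac12\phi_j^*\bigr\}.
\]
Thus $\phi_j\le\phi_j^*\le2^{-\sigma(j-j_0)}$.
\end{proof}

Choose $B_0>\sup_{f\in\mathcal M}\norm f_Y$ and set
\[
\mathcal K:=\{f\ge0:\ \norm f_{a_0}=1,\ \norm f_Y\le B_0\}.
\]
The tails of the functions in $\mathcal K$ are uniformly small. So $\mathcal K$ is compact in $\ell^{a_0}(\V)$, and convergence in $\mathcal K$ is the same as pointwise convergence.

\begin{lemma}\label{lemcont}
There is a neighbourhood $\mathcal O$ of $(p_0,q_0)$ such that the maps
\[
(p,q,f)\mapsto Q_{p,q}(f)\in(0,\infty),\qquad (p,q,f)\mapsto T_{p,q}f\in Y
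\]
are well defined and continuous on $\mathcal O\times\mathcal K$.
\end{lemma}

\begin{proof}
Since $p_0q_0>1$, we can choose $\sigma_1$ and $\sigma_2$ with $0<\sigma_1<q_0\sigma$ and $\sigma<\sigma_2<p_0\sigma_1$. Let $f\in\mathcal K$, $u:=G_sf$ and $v:=G_s(u^q)$. Lemma \ref{lemshell} gives $\norm u_{q_0+1,j}\le C2^{-\sigma j}$. Note that
\[
\norm{u^q}_{b_0,j}=\norm u_{qb_0,j}^q,\qquad \norm{v^p}_{a_0,j}=\norm v_{pa_0,j}^p,
\]
and that $qb_0\to q_0+1$ and $pa_0\to p_0+1$ as $(p,q)\to(p_0,q_0)$. If $\mathcal O$ is small enough, then \eqref{eqchange} and Lemma \ref{lemshell} yield, uniformly on $\mathcal O\times\mathcal K$,
\begin{gather*}
\norm f_{a,j}+\norm u_{q+1,j}\le C2^{-\sigma j/2},\qquad
\norm{u^q}_{b_0,j}+\norm v_{p_0+1,j}\le C2^{-\sigma_1j},\\
\norm{T_{p,q}f}_{a_0,j}\le C2^{-\sigma_2j}.
\end{gather*}

In particular, $f$ stays bounded in $\ell^{a_0}(\V)$ and $u^q$ stays bounded in $\ell^{b_0}(\V)$. As $G_s(x,\cdot)\in\ell^{p_0+1}(\V)\cap\ell^{q_0+1}(\V)$, weak convergence shows that $u(x)$ and $v(x)$ depend continuously on $(p,q,f)$ for each $x$. The shells are finite, the bounds above are uniform, and $\sigma_2>\sigma$. The continuity of both maps follows.
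\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
Suppose that there are pairs $(p_n,q_n)\to(p_0,q_0)$ in $\mathcal O$ for which \eqref{eqsys} has no solution of finite energy. Write $Q_n:=Q_{p_n,q_n}$ and $T_n:=T_{p_n,q_n}$. By Lemma \ref{lemcont}, $Q_n$ attains its maximum over $\mathcal K$ at some $f_n$. Along a subsequence, $f_n\to f\in\mathcal K$. For any $f_*\in\mathcal M\subset\mathcal K$,
\[
Q_0(f)=\lim_nQ_n(f_n)\ge\lim_nQ_n(f_*)=K_0.
\]
Thus $f$ is a maximizer for $K_0$, and $f(\cdot+k)\in\mathcal M$ for some $k\in\Z^d$. By Lemma \ref{lemcont} and \eqref{eqel},
\[
\hat f_n:=\frac{(T_nf_n)(\cdot+k)}{\norm{T_nf_n}_{a_0}}\longrightarrow f(\cdot+k)\quad\text{in }Y.
\]
Since $\norm{f(\cdot+k)}_Y<B_0$, we have $\hat f_n\in\mathcal K$ for large $n$. The quotient $Q_n$ is invariant under translations and positive multiples, so
\[
Q_n(T_nf_n)=Q_n(\hat f_n)\le Q_n(f_n).
\]
The integrability assumptions of Lemma \ref{lempower} hold because $f_n,\hat f_n\in\mathcal K$. By that lemma, equality holds and \eqref{eqsys} has a solution of finite energy for $(p_n,q_n)$. This contradiction proves the theorem.
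\end{proof}

\section{Proof of Theorem \ref{th3}}\label{sec5}

In this section, all constants are uniform in $(p,q)\in\mathcal C$ and independent of the solution. Put $\mathcal B(x,r):=\{y\in\V:\rho(x,y)\le r\}$. By periodicity, $cr^d\le\#\mathcal B(x,r)\le Cr^d$ for $r\ge1$. Hence, by Lemma \ref{lemker}, for $f\ge0$ and $r\ge1$,
\begin{equation}\label{eqlow}
\min_{\mathcal B(x,r)}G_sf\ge cr^{s-d}\sum_{y\in\mathcal B(x,r)}f(y)\ge cr^s\min_{\mathcal B(x,r)}f.
\end{equation}

\begin{lemma}\label{lemharnack}
Let $(u,v)$ solve \eqref{eqsys} with $(p,q)\in\mathcal C$. There are $x_0\in\V$ and $R\ge1$ such that, for all $t\ge1$,
\[
cR^{-\alpha}t^{s-d}\le\min_{\mathcal B(x_0,tR)}u\le C(tR)^{-\alpha}.
\]
\end{lemma}

\begin{proof}
Apply \eqref{eqlow} to both equations on any ball of radius $r\ge1$. This gives $\min u\ge cr^{s(p+1)}(\min u)^{pq}$, which is the upper bound.

Since $G_s(x,x)\ge c$, we have $u\ge cv^p$ and $v\ge cu^q$. Therefore
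\[
\mu:=\sup_\V\max\{u^{1/\alpha},v^{1/\beta}\}\le C.
\]
Put $R:=\max\{1,1/\mu\}$. Then $u\le CR^{-\alpha}$ and $v\le CR^{-\beta}$ on $\V$. Moreover, at some point $x_0$, either $u(x_0)\ge cR^{-\alpha}$ or $v(x_0)\ge cR^{-\beta}$.

Consider the first case. For $\theta\in(0,1)$, the identity $p\beta=\alpha+s$ gives
\[
\sum_{\rho(x_0,y)\le\theta R}G_s(x_0,y)v(y)^p\le C\theta^sR^{-\alpha},
\]
where the sum is empty if $\theta R<1$. Fix $\theta$ so small that this is at most $u(x_0)/2$. If $\rho(x_0,y)>\theta R$ and $x\in\mathcal B(x_0,tR)$, then $\rho(x,y)\le(1+t/\theta)\rho(x_0,y)$. Hence $G_s(x,y)\ge ct^{s-d}G_s(x_0,y)$. Summing against $v(y)^p$ over these $y$, we get $u(x)\ge ct^{s-d}u(x_0)$, as required.

In the second case, the same argument gives $v\ge cR^{-\beta}$ on $\mathcal B(x_0,R)$. By the first inequality in \eqref{eqlow}, we then have
\[
u\ge c(tR)^{s-d}R^dR^{-\alpha-s}=cR^{-\alpha}t^{s-d}\quad\text{on }\mathcal B(x_0,tR).\qedhere
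\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{th3}]
Let $(u,v)$ be a solution, and put $\eta:=d-s-\alpha$ and $\omega:=(pq-1)\eta$. By Lemma \ref{lemharnack} and \eqref{eqlow}, on $\mathcal B(x_0,tR)$ we have $v\ge cR^{-\beta}t^{s-q(d-s)}$. Since $ps-pq(d-s)=-d-\omega$, this means
\[
v^p\ge cR^{-\alpha-s}t^{-d-\omega}\quad\text{on }\mathcal B(x_0,tR),\qquad t\ge1.
\]
Fix $M>1$ such that $\#\bigl(\mathcal B(x,Mr)\setminus\mathcal B(x,r)\bigr)\ge c(Mr)^d$ for all $x\in\V$ and $r\ge1$. Summing over the annuli with $t=M,\dots,M^J$, we obtain
\[
\sum_{y\in\mathcal B(x_0,M^JR)}v(y)^p\ge cR^{d-\alpha-s}\sum_{j=1}^JM^{-j\omega}.
\]
Insert this into \eqref{eqlow} and compare with the upper bound of Lemma \ref{lemharnack}. The powers of $R$ cancel, and
\[
\sum_{j=1}^JM^{-j\omega}\le C_1M^{J\eta}\quad\text{for every integer }J\ge1.
\]
Whatever the sign of $\eta$, this implies $J\le C_1M^{Jpq\max\{\eta,0\}}$. The choice $J=\lceil2C_1\rceil$ gives $\eta\ge\eta_0$, for some $\eta_0>0$ depending only on $\mathcal C$, $s$ and the graph. Thus $\alpha\le d-s-\eta_0$. Interchanging the two equations gives the same bound for $\beta$, after decreasing $\eta_0$ if necessary.
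\end{proof}

\section{Further remarks and open problems}\label{sec6}

\subsection{The boundary of the existence region}
The set $\mathcal U$ in Theorem \ref{th2} comes from a compactness argument, and we have no estimate of its size. We also do not know whether solvability of \eqref{eqsys} at $(p,q)$ implies solvability at all larger pairs. If it does, Theorems \ref{th2} and \ref{th3} show that there is a single critical curve, lying strictly between the Serrin curve and the hyperbola.

\subsection{Other groups of polynomial growth}
The supercritical results of \cite{HLM} hold on all Cayley graphs of polynomial growth. Our results cover the virtually abelian ones, and we make no claim about the others. The proof of Lemma \ref{lemgain} uses the Fourier transform and the radial monotonicity of the Euclidean extremal functions. On a non-abelian Carnot group, a substitute for this monotonicity would be needed to determine the sign of the term of order $h^2$.

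\end{document}
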